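\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Geodesics of norms on the contactomorphism group of $\R^{2n}\times S^1$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

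\begin{abstract}
Arlove showed that autonomous Hamiltonians of $\R^{2n}$ with Hessian smaller than $2\pi$ lift to geodesics of several norms on the group of compactly supported contactomorphisms of $\R^{2n}\times S^1$, and he computed the norms of their time-one maps. We give a short self-contained proof of these results. It uses one explicit function on a space of closed polygons, and a minimax whose triangle inequality is proved by a substitution. Neither homology nor the existence and uniqueness theorems for generating functions are needed. The topological input is Brouwer's fixed point theorem.
\end{abstract}

\section{Introduction}

A compactly supported autonomous Hamiltonian of $\R^{2n}$ with small Hessian generates a shortest path for Hofer's norm \cite{Hofer,BP,HZ}. In contact geometry several norms compete for the role of Hofer's. After Sandon's integer valued norm for $\R^{2n}\times S^1$ \cite{SandonMetric} came the discriminant and oscillation norms of Colin and Sandon \cite{CS}, the norm of Fraser, Polterovich and Rosen (FPR norm) \cite{FPR}, and Shelukhin's norm \cite{Shelukhin}. Arlove \cite{Arlove} computed these four norms on the contact lifts of such autonomous flows. The purpose of this paper is to prove his two main theorems by elementary means.

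Let $n\geq1$ and $M=\R^{2n}\times S^1$, where $S^1=\R/\Z$. We write points as $(p,z)=(x,y,z)$ with $x,y\in\R^n$, and use the contact form $\alpha=dz-y\cdot dx$. Let $G=\Cont_0^c(M,\ker\alpha)$ be the identity component of the group of compactly supported contactomorphisms, and $\widetilde G$ its universal cover. Throughout the paper $H:\R^{2n}\to\R$ is a smooth compactly supported function with
\begin{equation}\label{hess}
B:=\max_{p\in\R^{2n}}\|\Hess_pH\|<2\pi ,
\end{equation}
where $\|\cdot\|$ is the operator norm. We denote by $\phi_h=\{\phi_h^t\}_{t\in[0,1]}$ the path generated by the contact Hamiltonian $h(p,z)=H(p)$, and we put
\[m:=\max|H|=\max\{\max h,-\min h\}.\]
The lengths $\mathcal L$, the norms $\nu$ on $G$ and the (pseudo-)norms $\widetilde\nu$ on $\widetilde G$ are recalled in section \ref{norms}.

\begin{theorem}[Arlove]\label{thmS}
The path $\phi_h$ is a geodesic for the Shelukhin norms:
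\[\mathcal L_S(\phi_h)=\widetilde\nu_S([\phi_h])=\nu_S(\phi_h^1)=m .\]
For every $\varphi\in G$ the FPR norms satisfy
\[\widetilde\nu_{FPR}([\varphi\phi_h\varphi^{-1}])=\nu_{FPR}(\varphi\phi_h^1\varphi^{-1})=\lceil m\rceil .\]
\end{theorem}

\begin{theorem}[Arlove]\label{thmD}
Assume also that $H\not\equiv0$ and that $0$ is a regular value of $H$ in the interior of $\Supp(H)$. For every $\varphi\in G$ the path $\varphi\phi_h\varphi^{-1}$ is a geodesic for the discriminant norms:
\[\mathcal L_d(\varphi\phi_h\varphi^{-1})=\widetilde\nu_d([\varphi\phi_h\varphi^{-1}])=\nu_d(\varphi\phi_h^1\varphi^{-1})=\lfloor m\rfloor+1 .\]
If in addition $H\geq0$ or $H\leq0$, it is a geodesic for the oscillation norms:
\[\mathcal L_{osc}(\varphi\phi_h\varphi^{-1})=\widetilde\nu_{osc}([\varphi\phi_h\varphi^{-1}])=\nu_{osc}(\varphi\phi_h^1\varphi^{-1})=\lfloor m\rfloor+1 .\]
\end{theorem}

The condition $H\not\equiv0$ is implicit in \cite{Arlove}, the identity having norm $0$. As in that paper, one recovers the following known fact.

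\begin{corollary}
The norms $\nu_S$, $\nu_{FPR}$, $\nu_d$ and $\nu_{osc}$ are unbounded on $G$.
\end{corollary}

\begin{proof}
Let $b$ be a smooth function that is positive on the open unit ball and zero elsewhere. For any $A>0$, the function $H(p)=A\,b(p/R)$ satisfies all the hypotheses once $R$ is large.
\end{proof}

The proof in \cite{Arlove}, which is the only one we know of, is based on Sandon's translation selector \cite{Sandon}. It therefore rests on the existence theorem for generating functions of Chaperon and Chekanov \cite{Chaperon95,Chekanov}, on the uniqueness theorem of Viterbo and Th\'eret \cite{Viterbo,Theret}, and on cohomological minimax over $S^{2n}\times S^1$. It also imports the monotonicity and the triangle inequality of that selector, and an estimate of Zapolsky \cite{Zapolsky}. The recent selectors of Mazzucchelli and Sandon \cite{MS} have the same foundations. Geodesics in other contact settings were obtained in \cite{AA,AAS,Arlove25}, taking as input either an orderability property or Givental's non-linear Maslov index.

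We keep Arlove's strategy of comparing each norm with a selector, but we build a selector from scratch and use none of the results above. Three observations make this short.
\begin{enumerate}
\item A factorization of a contactomorphism into small ones gives an explicit function on the space of closed polygons times $S^1$, whose critical values are the translations of the translated points. No compactification is needed.
\item The minimax can be taken over zero sets of maps that differ from a linear map by a bounded one. Two such maps can be substituted into one another, and this proves the triangle inequality. It holds without integer parts, so integer values of the selector need no separate treatment.
\item The triangle inequality, together with the fact that the identity has spectrum $\{0\}$, compares an arbitrary path ending at $\phi_h^1$ with $\phi_h$. This replaces the uniqueness theorem. For $\phi_h$ itself, Brouwer's theorem gives the required bound.
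\end{enumerate}

Several ingredients are borrowed. The function in the first point is a periodic version of Chaperon's broken geodesics \cite{Chaperon84,Chaperon95}. His contact generating functions are used in \cite{Bhupal,Sandon}, and recursions of the same kind appear for Hamilton--Jacobi equations \cite{Castillo} and as the discrete Herglotz principle \cite{VBS}. Our minimax is a homology-free variant of Viterbo's \cite{Viterbo}; see \cite{HZ,AHS} for other direct constructions in the symplectic case. The use of the positive space of the action is the linking argument of Hofer and Zehnder \cite{HZ}. The continuity argument for paths without discriminant points comes from \cite{CS,Arlove}. Triangle inequalities without integer parts are known for selectors defined by the contact order \cite{AA} and by Floer theory \cite{Cant}. What we add is the minimax of the second point and the proof that results from it.

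Sections \ref{basic} and \ref{norms} fix the definitions. The selector is constructed in section \ref{selector}, and the two theorems are proved in section \ref{proofs}.

\section{Basic definitions}\label{basic}

A \emph{path} is a smooth compactly supported family $\{\phi^t\}$ in $G$, parametrized by a compact interval, by default $[0,1]$. Its \emph{support} is the closure of the set of points moved by some $\phi^t$. Having a non-constant trajectory $t\mapsto\phi^t(q)$ is an open condition on $q$, so every such point lies in the interior of the support. The \emph{Hamiltonian} $k$ of the path is defined by $k^t\circ\phi^t=\alpha(\partial_t\phi^t)$. It does not change if the path is composed on the right with a fixed element. The group $\widetilde G$ consists of the paths starting at $\Id$, up to homotopy with fixed endpoints.

Each $\phi\in G$ has a unique lift to $\R^{2n+1}$ that is the identity for large $|p|$. The lift commutes with $z\mapsto z+1$, and we denote it by $\phi$ as well. Write $\phi^*\alpha=\lambda_\phi\alpha$, where $\lambda_\phi>0$. The \emph{spectrum} of $\phi$ is
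\[\Spec(\phi)=\{a\in\R\mid \phi(p,z)=(p,z+a)\text{ and }\lambda_\phi(p,z)=1\text{ for some }(p,z)\in\R^{2n+1}\}.\]
It always contains $0$, and $\Spec(\Id)=\{0\}$. A \emph{discriminant point} of $\phi$ is a fixed point in $M$ at which $\lambda_\phi=1$.

The flow $\phi_h^t$ preserves $h$ and is given by
\begin{equation}\label{flow}
\dot x=-\partial_yH,\qquad \dot y=\partial_xH,\qquad \dot z=H+y\cdot\dot x .
\end{equation}

\section{The four norms}\label{norms}

We follow the conventions of \cite{Arlove}. In each case we define $\widetilde\nu$ on $\widetilde G$, and $\nu(\phi)$ is the infimum of $\widetilde\nu$ over the classes with endpoint $\phi$. Below, $\inf$ runs over the paths in the given class, and $k$ denotes their Hamiltonian.

\subsection{The Shelukhin and FPR norms}

One sets
\[\mathcal L_S=\int_0^1\max|k^t|\,dt,\qquad \widetilde\nu_S=\inf\mathcal L_S,\qquad
\widetilde\nu_{FPR}=\max\bigl\{\inf\lceil\max k\rceil,\ \inf\lceil-\min k\rceil\bigr\}.\]
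The FPR norms are conjugation invariant \cite{FPR}, for the following reason. Let $R^t$ be the translation of $z\in S^1$ by $t$, let $\{\varphi_s\}$ join $\Id$ to $\varphi$, and let $\{\phi^t\}$ start at $\Id$ with $k\leq j$ for an integer $j$. Since $R^j=\Id$, the paths $t\mapsto R^{jt}\varphi_sR^{-jt}\varphi_s^{-1}\,\varphi\phi^t\varphi^{-1}$ form a homotopy with fixed endpoints from $\{\varphi\phi^t\varphi^{-1}\}$ to $\{R^{jt}\varphi(R^{-jt}\phi^t)\varphi^{-1}\}$. The last path has Hamiltonian at most $j$, because that of $\{R^{-jt}\phi^t\}$ is non-positive and conjugation preserves this property. Bounds $k\geq-j$ are handled in the same way.

\subsection{The discriminant and oscillation norms}

A path $\{\phi^t\}$ is \emph{without discriminant points} if, for all $s\neq t$, the map $(\phi^s)^{-1}\phi^t$ has no discriminant point in the interior of the support of the path. The length $\mathcal L_d$ of a non-constant path is the least number of pieces without discriminant points into which it can be cut. One sets $\widetilde\nu_d=\inf\mathcal L_d$ on non-trivial classes, and $\widetilde\nu_d(\Id)=0$.

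A piece is \emph{positive} (resp.\ \emph{negative}) if $k^t(\phi^t(q))>0$ (resp.\ $<0$) for all interior times $t$ and all $q$ in the interior of its support. In that case $k\geq0$ (resp.\ $k\leq0$) everywhere, since the other points do not move. Consider the ways of cutting a path into pieces without discriminant points, each of which is positive or negative. Let $\mathcal L_+$ be the least possible number of positive pieces and $\mathcal L_-$ the least possible number of negative ones. These numbers may be $0$, and are $+\infty$ if there is no such cutting. One sets
\[\mathcal L_{osc}=\max\{\mathcal L_+,\mathcal L_-\},\qquad \widetilde\nu_{osc}=\max\{\inf\mathcal L_+,\ \inf\mathcal L_-\}.\]
Conjugation respects supports, discriminant points and signs, so all these lengths and norms are conjugation invariant.

\section{Generating functions and a selector for words}\label{selector}

\subsection{Small contactomorphisms}

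Write $\phi(x,y,z)=(X,Y,Z)$. We call $\phi\in G$ \emph{small} if $\|\partial Y/\partial y-\Id\|<1$ and $\lambda_\phi<2$ everywhere. Then $y\mapsto Y-y$ is a contraction for fixed $(x,z)$, so $(x,y,z)\mapsto(x,Y,z)$ is a diffeomorphism of $\R^{2n+1}$. We can therefore define a function $S_\phi$ by
\[S_\phi(x,Y,z)=Z-z-Y\cdot(X-x).\]
It descends to a compactly supported function on $M$, and $S_{\Id}=0$. Along a path of small elements with Hamiltonian $k$ we have $dZ-Y\cdot dX=\lambda\,(dz-y\cdot dx)+k^t(X,Y,Z)\,dt$, and hence
\[dS=(Y-\lambda y)\cdot dx+(x-X)\cdot dY+(\lambda-1)\,dz+k^t(X,Y,Z)\,dt .\]
In particular
\begin{equation}\label{HJ}
|\partial_zS_\phi|<1\qquad\text{and}\qquad \partial_tS_{\phi^t}(x,Y,z)=k^t(X,Y,Z).
\end{equation}

\subsection{The action of a closed polygon}

A \emph{word} is a sequence $W=(\phi_1,\dots,\phi_N)$ of small elements. Its \emph{product} is $\Pi W=\phi_N\circ\dots\circ\phi_1$, and $WW'$ denotes the word $W$ followed by the word $W'$. A \emph{deformation} is a one-parameter family of words of fixed length whose letters vary piecewise smoothly.

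Let $E_N=(\R^{2n})^N$ be the space of closed polygons $w=(x_i,y_i)_{i\in\Z/N}$, and write $S_i=S_{\phi_i}$. Given $w$ and $z\in\R$, put $z_1=z$ and
\begin{equation}\label{rec}
z_{i+1}=z_i+y_i\cdot(x_{i+1}-x_i)+S_i(x_i,y_i,z_i),\qquad i=1,\dots,N .
\end{equation}
The \emph{action} $F_W(w,z)=z_{N+1}-z_1$ is a smooth function on $E_N\times S^1$, and
\begin{equation}\label{action}
F_W(w,z)=Q(w)+\sum_{i=1}^NS_i(x_i,y_i,z_i),\qquad\text{where }\ Q(w)=\sum_{i=1}^Ny_i\cdot(x_{i+1}-x_i).
\end{equation}
We give $E_N\times S^1$ the Riemannian metric for which $\theta_1=dz-y_N\cdot dx_1$ and the components of the $dx_i$ and $dy_i$ form an orthonormal coframe. A vector field of norm at most $1$ moves $w$ with Euclidean speed at most $1$. Since $S^1$ is compact, such a field is complete.

\begin{lemma}\label{crit}
The set of critical values of $F=F_W$ is $\Spec(\Pi W)$. If $a>0$ is not in this set, there is $\delta\in(0,a)$ such that $|dF|\geq\delta$ on $\{|F-a|\leq\delta\}$.
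\end{lemma}

\begin{proof}
As $\phi_i$ is small, there are unique smooth functions $\eta_i,\xi_i,\zeta_i$ of $(w,z)$ with
\[\phi_i(x_i,\eta_i,z_i)=(\xi_i,y_i,\zeta_i).\]
Let $\lambda_i=\lambda_{\phi_i}(x_i,\eta_i,z_i)$, so that $d\zeta_i-y_i\cdot d\xi_i=\lambda_i(dz_i-\eta_i\cdot dx_i)$. By the definition of $S_i$, formula \eqref{rec} reads $z_{i+1}=\zeta_i+y_i\cdot(x_{i+1}-\xi_i)$. Differentiating, we see that the forms $\theta_i=dz_i-y_{i-1}\cdot dx_i$ satisfy
\[\theta_{i+1}=\lambda_i\theta_i+\lambda_i(y_{i-1}-\eta_i)\cdot dx_i+(x_{i+1}-\xi_i)\cdot dy_i .\]
The polygon is closed, so $dF=\theta_{N+1}-\theta_1$. With $\mu_i=\lambda_i\cdots\lambda_N$ and $\mu_{N+1}=1$ this gives
\begin{equation}\label{dF}
dF=(\mu_1-1)\,\theta_1+\sum_{i=1}^N\mu_i\,(y_{i-1}-\eta_i)\cdot dx_i+\sum_{i=1}^N\mu_{i+1}\,(x_{i+1}-\xi_i)\cdot dy_i .
\end{equation}
Thus $dF=0$ if and only if $\mu_1=1$ and $\phi_i(x_i,y_{i-1},z_i)=(x_{i+1},y_i,z_{i+1})$ for all $i$. In that case $\Pi W$ sends $(x_1,y_N,z)$ to $(x_1,y_N,z+F)$ with conformal factor $\mu_1=1$. Conversely, if a point witnesses $a\in\Spec(\Pi W)$, its successive images under the $\phi_i$ define a critical point with value $a$.

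For the second claim, suppose that $F\to a>0$ and $|dF|\to0$ along a sequence. We show that $a$ is a critical value. The $\mu_i$ are bounded away from $0$, so \eqref{dF} gives $y_{i-1}-\eta_i\to0$ and $x_{i+1}-\xi_i\to0$. The differences $\xi_i-x_i$ and $y_i-\eta_i$ are bounded, so the edges of the polygons are bounded. If the polygons were unbounded, all their vertices would go to infinity along a subsequence. Eventually we would have $S_i(x_i,y_i,z_i)=0$ and $\xi_i=x_i$, hence $x_{i+1}-x_i\to0$ and
\[F=Q(w)=\sum_{i=1}^N(y_i-y_1)\cdot(x_{i+1}-x_i)\longrightarrow0 ,\]
contrary to $a>0$. So the sequence is bounded, and it accumulates at a critical point with value $a$.
\end{proof}

\subsection{Selecting a critical value}

\begin{definition}
A \emph{constraint} is a continuous map $g:E_N\times S^1\to\R^{n(N-1)}$ such that $g(w,z)-Lw$ is bounded for some linear map $L:E_N\to\R^{n(N-1)}$ with kernel $\{x_1=\dots=x_N\}$. For a word $W$ of length $N$ we set
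\[c(W)=\inf\{a>0\mid F_W\leq a\text{ on the zero set of some constraint}\}.\]
\end{definition}

\begin{theorem}\label{props}
The number $c(W)\geq0$ has the following properties.
\begin{enumerate}
\item $c(W)\leq\sum_i\max S_i$.
\item $c(WW')\leq c(W)+c(W')$.
\item $c(W)\in\Spec(\Pi W)$.
\item $c$ is continuous along deformations, and constant along those with constant product.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take $g=L$ and use \eqref{action}, noting that $Q$ vanishes on $\ker L$.

2. Write a polygon for $WW'$ as $(w,w')$. When $x_1'=x_1$, the recursion \eqref{rec} for $WW'$ is the recursion for $W$ followed by the one for $W'$. Hence
\[F_{WW'}(w,w',z)=F_W(w,z)+F_{W'}\bigl(w',z+F_W(w,z)\bigr)\qquad\text{if }x_1'=x_1 .\]
Let $g,g'$ be constraints on whose zero sets $F_W\leq a$ and $F_{W'}\leq a'$. The map
\[(w,w',z)\longmapsto\Bigl(g(w,z),\ g'\bigl(w',z+F_W(w,z)\bigr),\ x_1'-x_1\Bigr)\]
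is a constraint, with linear part $(Lw,L'w',x_1'-x_1)$. On its zero set $F_{WW'}\leq a+a'$.

3. Suppose that $a=c(W)$ is not in the spectrum. Then $a>0$, and we take $\delta$ as in Lemma \ref{crit}. Along the flow of $\nabla F/\sqrt{1+|\nabla F|^2}$ the function $F=F_W$ is non-decreasing, and it grows at rate at least $\delta^2/\sqrt{1+\delta^2}$ on $\{|F-a|\leq\delta\}$. So for a large time $T$, the time-$T$ map $\rho$ sends $\{F\geq a-\delta\}$ into $\{F>a+\delta\}$. Choose a constraint $g$ with $F\leq a+\delta$ on its zero set. Since $\rho$ moves $w$ by at most $T$, the map $g\circ\rho$ is again a constraint. On its zero set $F<a-\delta$, which contradicts $c(W)=a$.

4. Let $W,W'$ have length $N$, with $|S_i-S_i'|\leq\varepsilon$ for all $i$. By \eqref{HJ} and \eqref{rec} we have $|z_{i+1}-z'_{i+1}|\leq2|z_i-z_i'|+\varepsilon$. Hence $|F_W-F_{W'}|\leq2^N\varepsilon$, and so $|c(W)-c(W')|\leq2^N\varepsilon$. Along a deformation the $S_i$ vary continuously in the uniform norm by \eqref{HJ}, so $c$ is continuous. If the product is constant, $c$ takes its values in a fixed spectrum. This set has measure zero by Lemma \ref{crit} and Sard's theorem, so $c$ is constant.
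\end{proof}

\subsection{The words of a path}

Let $\{\phi^t\}$ be a path. Choose a subdivision $t_0<\dots<t_N$ of its time interval so fine that $\phi^t(\phi^s)^{-1}$ is small whenever $s$ and $t$ lie in the same subinterval. We call
\[W=\bigl(\phi^{t_i}(\phi^{t_{i-1}})^{-1}\bigr)_{i=1,\dots,N}\]
a \emph{word of the path}. Replacing every $t_i$ by $\min\{t_i,s\}$ gives a deformation $W^s$, $s\in[t_0,t_N]$, from $(\Id,\dots,\Id)$ to $W$, with
\[\Pi W^s=\phi^s(\phi^{t_0})^{-1}.\]
Inverting the letters of $W^s$ and reversing their order gives another deformation, denoted by $\overline{W^s}$, whose product is $(\Pi W^s)^{-1}$.

\section{Proof of the results}\label{proofs}

We bound $c$ from below on all paths ending at $\phi_h^1$, and then from above in terms of each length. Statements about $\min H$ follow from those about $\max H$ by \emph{reversal}. Namely, if $\{\phi^t\}$ joins $\Id$ to $\phi_h^1$ with Hamiltonian $k^t$, then $\{\phi^{1-t}(\phi^1)^{-1}\}$ joins $\Id$ to $\phi_{-h}^1$ with Hamiltonian $-k^{1-t}$, and $-H$ also satisfies \eqref{hess}.

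\subsection{Estimate of the selected translation}

For large $K$, let $U_K=(\phi_h^{1/K},\dots,\phi_h^{1/K})$ be the word with $K$ equal letters and product $\phi_h^1$. Put $C=\max|\nabla H|$.

\begin{lemma}\label{link}
For all large $K$ we have $c(U_K)\geq\max H-C^2/K$.
\end{lemma}

\begin{proof}
Let $p_0$ be a maximum point of $H$. By Taylor's formula,
\begin{equation}\label{taylor}
H(p_0+u)\geq\max H-\tfrac B2|u|^2\qquad\text{for all }u\in\R^{2n}.
\end{equation}
By \eqref{HJ} we have $\partial_tS_{\phi_h^t}(x,Y,z)=H(X,Y)$, and $|X-x|\leq Ct$ by \eqref{flow}. Integrating in $t$, we find that the function $S$ of the letter $\phi_h^{1/K}$ satisfies
\begin{equation}\label{Slow}
S(p,z)\geq\frac{H(p)}K-\frac{C^2}{K^2}.
\end{equation}

Next, $Q(w)=\langle(y_i),D(x_i)\rangle$, where $D$ is the cyclic shift of $(\R^n)^K$ minus the identity. The operator $D$ is normal, so its singular values are $|e^{2\pi\sqrt{-1}\,j/K}-1|=2\sin(\pi j/K)$ for $0\leq j<K$, each repeated $n$ times. The eigenvalues of the quadratic form $Q$ are therefore $\pm\sin(\pi j/K)$, each repeated $n$ times. Let $E^+\subset E_K$ be the sum of the positive eigenspaces. Then
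\[\dim E^+=n(K-1)\qquad\text{and}\qquad Q(v)\geq\sin(\pi/K)\,|v|^2\quad\text{for }v\in E^+ .\]

Now let $g$ be any constraint, with linear part $L$. Since $Q$ vanishes on $\ker L$, the restriction $L_+:E^+\to\R^{n(K-1)}$ is injective, hence an isomorphism. Let $w_0=(p_0,\dots,p_0)$. The continuous map $v\mapsto v-L_+^{-1}g(w_0+v,0)$ of $E^+$ has bounded image, so by Brouwer's theorem it has a fixed point $v$. This means that $g(w_0+v,0)=0$. Translating a polygon does not change $Q$, so \eqref{action}, \eqref{taylor} and \eqref{Slow} give
\[F_{U_K}(w_0+v,0)\geq\max H-\frac{C^2}K+\Bigl(\sin\frac\pi K-\frac B{2K}\Bigr)|v|^2 .\]
Since $B<2\pi$, the coefficient of $|v|^2$ is positive for large $K$.
\end{proof}

\begin{proposition}\label{lower}
If $W$ is a word of any path from $\Id$ to $\phi_h^1$, then $c(W)\geq\max H$.
\end{proposition}

\begin{proof}
Let $N$ be the length of $W$, let $J$ be large, and put $K=2N+J$. The words $W^s\,\overline{W^s}\,U_J$ deform $W\overline WU_J$ into $(\Id,\dots,\Id)\,U_J$. This word and $U_K$ both have the form $(\phi_h^{\tau_1},\dots,\phi_h^{\tau_K})$ with $0\leq\tau_i\leq1/J$ and $\sum\tau_i=1$, so we can join them by interpolating the $\tau_i$ linearly. The product equals $\phi_h^1$ throughout both deformations. By points 4 and 2 of Theorem \ref{props},
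\[c(U_K)=c(W\overline WU_J)\leq c(W)+c(\overline WU_J).\]
The word $\overline WU_J$ has product $\Id$, so the last term vanishes by point 3. Now let $J\to\infty$ with $W$ fixed, and apply Lemma \ref{link}.
\end{proof}

\subsection{The Shelukhin and FPR norms: proof of Theorem \ref{thmS}}

\begin{lemma}\label{hofer}
If $W$ is a word of a path with Hamiltonian $k$, then $c(W)\leq\int\max k^t\,dt$.
\end{lemma}

\begin{proof}
Integrating \eqref{HJ} along the path $t\mapsto\phi^t(\phi^{t_{i-1}})^{-1}$ gives $S_i\leq\int_{t_{i-1}}^{t_i}\max k^t\,dt$. Apply point 1 of Theorem \ref{props}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Consider any path from $\Id$ to $\phi_h^1$, with Hamiltonian $k$. Proposition \ref{lower}, Lemma \ref{hofer} and reversal give
\[\max H\leq\int_0^1\max k^t\,dt\qquad\text{and}\qquad-\min H\leq\int_0^1(-\min k^t)\,dt .\]
Hence $\nu_S(\phi_h^1)\geq m$ and $\nu_{FPR}(\phi_h^1)\geq\lceil m\rceil$. The path $\phi_h$ shows that
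\[\nu_S(\phi_h^1)\leq\widetilde\nu_S([\phi_h])\leq\mathcal L_S(\phi_h)=m\qquad\text{and}\qquad\nu_{FPR}(\phi_h^1)\leq\widetilde\nu_{FPR}([\phi_h])\leq\lceil m\rceil .\]
So equality holds throughout, and conjugation invariance of the FPR norms completes the proof.
\end{proof}

\begin{remark}
So far the bound \eqref{hess} has been used only through \eqref{taylor}, for $H$ and for $-H$. Theorem \ref{thmS} thus holds whenever $H$ and $-H$ satisfy \eqref{taylor} at one of their maximum points with some $B<2\pi$, however large the Hessian is elsewhere.
\end{remark}

\subsection{Counting the pieces of a path}

\begin{proposition}\label{count}
Let a path from $\Id$ to $\phi_h^1$ be cut into pieces without discriminant points. Let $r_+$ (resp.\ $r_-$) be the number of pieces on which its Hamiltonian is positive (resp.\ negative) somewhere. If $\max H>0$ then $r_+>\max H$, and if $\min H<0$ then $r_->-\min H$.
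\end{proposition}

\begin{proof}
We first check that on each piece
\begin{equation}\label{short}
1\notin\Spec\bigl(\phi^t(\phi^s)^{-1}\bigr)\qquad\text{for all }s,t .
\end{equation}
Otherwise there is $q\in\R^{2n+1}$ with $\phi^t(q)=\phi^s(q)+(0,0,1)$ and $\lambda_{\phi^t}(q)=\lambda_{\phi^s}(q)$. Then $s\neq t$, and the image of $q$ in $M$ is a discriminant point of $(\phi^s)^{-1}\phi^t$. Its trajectory winds once around $S^1$ between the times $s$ and $t$, so it lies in the interior of the support of the piece. This is excluded.

Let $W_j$ be a word of the $j$-th piece. The function $s\mapsto c(W_j^s)$ is continuous, starts at $0$, and avoids the value $1$ by \eqref{short} and point 3 of Theorem \ref{props}. Hence $c(W_j)<1$. If the Hamiltonian is non-positive on the piece, then $c(W_j)=0$ by Lemma \ref{hofer}. The concatenation $W_1W_2\cdots$ is a word of the whole path, so Proposition \ref{lower} and the triangle inequality give
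\[\max H\leq\sum_jc(W_j).\]
At most $r_+$ terms are non-zero and each is less than $1$. So $r_+>\max H$ if $\max H>0$. We have used only property \eqref{short} of the pieces, and reversal preserves it. This gives the claim for $r_-$.
\end{proof}

\subsection{The discriminant and oscillation norms: proof of Theorem \ref{thmD}}

\begin{proof}[Proof of Theorem \ref{thmD}]
By conjugation invariance we may take $\varphi=\Id$. Put $r=\lfloor m\rfloor+1$. As $m>0$, Theorem \ref{thmS} shows that $\phi_h^1\neq\Id$. By Proposition \ref{count}, every path from $\Id$ to $\phi_h^1$ has $\mathcal L_d\geq r$. It also has $\mathcal L_+\geq r$ if $H\geq0$, and $\mathcal L_-\geq r$ if $H\leq0$. Thus $\nu_d(\phi_h^1)\geq r$, and $\nu_{osc}(\phi_h^1)\geq r$ when $H$ has a sign. Since $\nu\leq\widetilde\nu\leq\mathcal L$ in both cases, it remains to bound the lengths of $\phi_h$ by $r$.

Cut $\phi_h$ into $r$ pieces of duration $1/r$. Their supports lie in $\Supp(H)\times S^1$. Let $(p,z)\in M$ be a fixed point of $(\phi_h^s)^{-1}\phi_h^t=\phi_h^{t-s}$, where $0<\tau:=|t-s|\leq1/r$. The orbit $\gamma$ of $p$ in $\R^{2n}$ is then $\tau$-periodic, and we use Yorke's argument \cite{Yorke} to see that it is constant. The velocity $\dot\gamma$ has mean zero, and $|\ddot\gamma|\leq B|\dot\gamma|$ by \eqref{flow}. Wirtinger's inequality over one period gives
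\[\frac{2\pi}\tau\,\|\dot\gamma\|_{L^2}\leq\|\ddot\gamma\|_{L^2}\leq B\,\|\dot\gamma\|_{L^2}.\]
As $\tau\leq1$ and $B<2\pi$, we get $\dot\gamma=0$, that is, $d_pH=0$. By \eqref{flow} the coordinate $z$ then moves at speed $H(p)$, so $\tau H(p)\in\Z$. But $|\tau H(p)|\leq m/r<1$, so $H(p)=0$. By hypothesis such a point $p$ is not in the interior of $\Supp(H)$. The pieces are therefore without discriminant points, and $\mathcal L_d(\phi_h)\leq r$.

Finally, if $H\geq0$ or $H\leq0$, every zero of $H$ is a critical point. So $H$ does not vanish in the interior of its support. Since the flow preserves $h$, the $r$ pieces are all positive or all negative, and $\mathcal L_{osc}(\phi_h)\leq r$.
\end{proof}

\end{document}
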